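\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,geometry}

\title{A short solution of Guaspari's problem\\ for finitely many theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ISn}{\mathsf{I}\Sigma_n}
\newcommand{\Prf}{\mathrm{Prf}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\False}{\mathrm{False}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\ThP}{\mathrm{Th}_{\Pi_n}}
\newcommand{\ThS}{\mathrm{Th}_{\Sigma_n}}
\newcommand{\ThG}{\mathrm{Th}_{\Gamma}}
\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\dto}{\mathbin{\dot{\to}}}

\begin{document}

\maketitle

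\begin{abstract}
Kurahashi, Okawa, Shavrukov and Visser proved that finitely many consistent r.e.\ extensions of Peano Arithmetic always admit a $\Sigma_n$ sentence that is $\Pi_n$-conservative over all of them and provable in none.
They also characterized the finite families for which the dual statement holds.
We give short self-contained proofs of both results.
The proofs use neither reflexivity nor derivability conditions, and they apply unchanged to extensions of $\ISn$.
We also show that a non-effective step cannot be avoided.
\end{abstract}

\section{Introduction}

Fix $n\geq1$.
By a \textit{theory} we mean a consistent recursively enumerable (r.e.)\ extension of Peano Arithmetic $\PA$ in the language of $\PA$.
The letter $\Gamma$ stands for one of the classes $\Sigma_n$ and $\Pi_n$, and $\Gamma^d$ stands for the other.
We write $\Th(T)$ for the set of theorems of $T$, and $\ThG(T)$ for the set of its $\Gamma$ theorems.
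A sentence $\varphi$ is \textit{$\Gamma$-conservative over $T$} when $\ThG(T+\varphi)\subseteq\Th(T)$.
The $\Gamma^d$ sentences with this property form the set $\Cons(\Gamma,T)$.

Guaspari \cite{Gua} showed that $\Cons(\Gamma,T)$ always contains a sentence unprovable in $T$, and asked whether one sentence can serve several theories at once.
For finite families the question was settled by the following theorem.

\begin{thm}[Kurahashi, Okawa, Shavrukov and Visser \cite{KOSV}]\label{Main}
Let $T_0,\ldots,T_k$ be theories.
\begin{enumerate}
\item The set $\bigcap_{i\leq k}\bigl(\Cons(\Sigma_n,T_i)\setminus\Th(T_i)\bigr)$ is non-empty if and only if, for each $j\leq k$, the set $\{0,\ldots,k\}\setminus\{j\}$ is the disjoint union of sets $X$ and $Y$ with
\[
\bigcap_{i\in Y}\ThP(T_i)\nsubseteq\Th\biggl(T_j+\bigcup_{i\in X}\ThS(T_i)\biggr).
\]
\item The set $\bigcap_{i\leq k}\bigl(\Cons(\Pi_n,T_i)\setminus\Th(T_i)\bigr)$ is always non-empty.
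\end{enumerate}
\end{thm}

Here and below, $\bigcap_{i\in\emptyset}\ThP(T_i)$ is the set of all $\Pi_n$ sentences.

This paper gives a simpler proof of Theorem \ref{Main}.
It rests on two observations.
\begin{enumerate}
\item In clause 1, the set $X$ can be read off from a single model.
\item The usual fixed point for Guaspari's one-theory result carries a reflection principle with it.
This principle is all that clause 2 requires, so no reasoning about provability has to be formalized.
\end{enumerate}

Section \ref{Back} compares the proof with earlier work.
Section \ref{Pre} lists the textbook facts we assume and proves the basic lemma.
Sections \ref{Sigma} and \ref{Pi}, which are independent of each other, prove clauses 1 and 2.
Section \ref{Cex} answers a question from \cite{KOSV} about effectivity.

\section{Background}\label{Back}

None of the results recalled in this section is assumed later.

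Misercque showed that Guaspari's question has a negative answer for infinite r.e.\ families, and for pairs when $\Gamma=\Sigma_n$ (see \cite[Section 2]{KOSV}).
Bennet \cite{Ben} reduced the question for pairs to conditions of the form $\Cons(\Gamma,T)\setminus\Th(U)\neq\emptyset$.
He characterized this condition for $\Gamma=\Sigma_n$ and asked whether it can fail for $\Gamma=\Pi_n$.
In \cite{KOSV}, the reduction and the characterization are extended to finite families (Theorems 4.1 and 4.6 there), and the condition is shown never to fail for $\Gamma=\Pi_n$ (Theorem 5.1 there).

The proof in \cite{KOSV} is the only earlier proof of Theorem \ref{Main} that we know of.
Besides quoting Guaspari's results on hereditarily conservative sentences, it uses the following.
\begin{itemize}
\item[(a)] A system of $k+1$ simultaneous fixed points, for the reduction.
\item[(b)] An upward and a downward induction on the tree of injective sequences of indices, for the characterization.
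\item[(c)] A specially chosen provability predicate for $U$ whose uniform $\Pi_n$ reflection principle is consistent with $U$.
Its existence is quoted from \cite[Exercise 4.2]{Lin} and rests on the essential reflexivity of $\PA$.
\item[(d)] Relativized provability predicates, with their $\Sigma_n$-completeness and closure under modus ponens verified inside $\PA$.
\item[(e)] A consistency proof for an auxiliary extension of $U$ by the $\Sigma_n$ theory of a model.
\end{itemize}
We dispense with all five, and we prove the part of Guaspari's work that we need.

Several ideas are borrowed.
The sentence in Lemma \ref{Basic} is the standard fixed point for Guaspari's theorem (see \cite[Section 2]{Gua} and \cite[Chapter 5]{Lin}); we only record more of its properties.
From \cite{KOSV} we keep the case distinction and the sentences $\alpha$ and $\sigma$ in Theorem \ref{Two}, the sentences $\pi_i$ in Theorem \ref{Char}, and the use of disjunctions in Theorem \ref{Char} and Corollary \ref{Many}.
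The fixed point in Theorem \ref{Two} differs from theirs, but both are variants of the Friedman--Goldfarb--Harrington construction (see \cite{Vis}).
Kogure and Kurahashi \cite[Section 4]{KK} use conjunctions to obtain unprovability in two theories at once, and we do the same for $k+1$ theories.

\section{Preliminaries}\label{Pre}

We write $\overline m$ for the numeral of $m$, and $\gn\varphi$ for the numeral of the G\"odel number of $\varphi$.
A formula is $\Delta_1$ if it is $\PA$-equivalent both to a $\Sigma_1$ formula and to a $\Pi_1$ formula.
The following can be found in \cite{HP} or \cite{Lin}.

\begin{fact}\label{Std}\leavevmode
\begin{enumerate}
\item Up to $\PA$-provable equivalence, $\Gamma$ is closed under $\land$, $\lor$ and bounded quantification, and every $\Sigma_n$ formula has the form $\exists y\,\delta$ with $\delta\in\Pi_{n-1}$.
\item $\PA$ proves every true $\Sigma_1$ sentence.
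\item For each $\Gamma$ formula $\xi(x)$ there is a $\Gamma$ sentence $\varphi$ with $\PA\vdash\varphi\leftrightarrow\xi(\gn\varphi)$.
\item There is a $\Gamma^d$ formula $\False_\Gamma(x)$ such that $\PA\vdash\False_\Gamma(\gn\gamma)\leftrightarrow\neg\gamma$ for each $\Gamma$ sentence $\gamma$, and $\PA\vdash\neg\False_\Gamma(\overline m)$ if $m$ is not the G\"odel number of a $\Gamma$ sentence.\qed
\end{enumerate}
\end{fact}

We use clauses 1 and 2 without comment.
For a theory $V$, let $\Prf_V(x,y)$ be a $\Delta_1$ formula expressing that $y$ is a proof of $x$ from some fixed primitive recursive set of axioms for $V$.
The primitive recursive operation $\dto$ forms the G\"odel number of an implication from those of its two sides.
As usual, the G\"odel number of a proof bounds those of the subformulas occurring in it.

Given $\Sigma_n$ formulas $\sigma\equiv\exists y\,\sigma_0(y)$ and $\tau\equiv\exists z\,\tau_0(z)$ with $\sigma_0,\tau_0\in\Pi_{n-1}$, the \textit{witness comparisons}
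\[
\sigma\preceq\tau:\equiv\exists y\,\bigl(\sigma_0(y)\land\forall z<y\,\neg\tau_0(z)\bigr),
\qquad
\tau\prec\sigma:\equiv\exists z\,\bigl(\tau_0(z)\land\forall y\leq z\,\neg\sigma_0(y)\bigr)
\]
are again $\Sigma_n$.
The next fact follows from the definitions and the least number principle.

\begin{fact}[cf.\ {\cite[Lemma 1.3]{Lin}}]\label{WC}
$\PA$ proves:
\begin{enumerate}
\item $(\sigma\preceq\tau)\to\sigma$ and $(\tau\prec\sigma)\to\tau$;
\item $(\sigma\preceq\tau)\to\neg(\tau\prec\sigma)$;
\item $\sigma\lor\tau\to(\sigma\preceq\tau)\lor(\tau\prec\sigma)$.\qed
\end{enumerate}
\end{fact}

\begin{lem}[cf.\ {\cite[Lemma 3.8]{KOSV}}]\label{Filter}
Let $\varphi\in\Cons(\Gamma,T)$ and let $\psi$ be a $\Gamma^d$ sentence.
\begin{enumerate}
\item If $T+\varphi\vdash\psi$, then $\psi\in\Cons(\Gamma,T)$.
\item If $\psi\in\Cons(\Gamma,T)$, then $\varphi\land\psi\in\Cons(\Gamma,T)$.
\end{enumerate}
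\end{lem}

\begin{proof}
1: Every theorem of $T+\psi$ is a theorem of $T+\varphi$.

2: If $T+\varphi\land\psi$ proves a $\Gamma$ sentence $\gamma$, then $\psi\to\gamma$ is a $\Gamma$ theorem of $T+\varphi$, hence of $T$.
So $T+\psi\vdash\gamma$, and therefore $T\vdash\gamma$.
\end{proof}

We now come to the basic lemma.
Its clauses 1 and 4 amount to Guaspari's theorem.
Clauses 2 and 3 are the reflection principle mentioned in the Introduction.

\begin{lem}\label{Basic}
For every theory $V$ there are a $\Gamma^d$ sentence $\theta$ and a $\Sigma_1$ formula $C(x)$ such that, for all $\Gamma$ sentences $\gamma$ and all theories $S$:
\begin{enumerate}
\item $V\nvdash\theta$;
\item if $V+\theta\vdash\gamma$, then $\PA\vdash C(\gn\gamma)$;
\item $\PA+\neg\theta\vdash C(\gn\gamma)\to\gamma$;
\item if $\ThG(S)\subseteq\Th(V)$, then $\theta\in\Cons(\Gamma,S)$.
\end{enumerate}
\end{lem}

\begin{proof}
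With $\theta$ still to be chosen, put
\begin{align*}
E(y)&:\equiv\exists x\leq y\,\bigl(\Prf_V(\gn\theta\dto x,y)\land\False_\Gamma(x)\bigr),\\
A&:\equiv\exists y\,\bigl(E(y)\land\forall z\leq y\,\neg\Prf_V(\gn\theta,z)\bigr),\\
A'&:\equiv\forall z\,\bigl(\Prf_V(\gn\theta,z)\to\exists y<z\,E(y)\bigr).
\end{align*}
Thus $A$ says that $V+\theta$ proves a false $\Gamma$ sentence before $V$ proves $\theta$.
The formula $E(y)$ is $\Gamma^d$.
So Fact \ref{Std}.3 gives a $\Gamma^d$ sentence $\theta$ which is $\PA$-equivalent to $A$ if $\Gamma=\Pi_n$, and to $A'$ if $\Gamma=\Sigma_n$.
Since $\PA\vdash A\to A'$, in both cases $\PA$ proves $A\to\theta$ and $\theta\to A'$.
Let
\[
C(x):\equiv\exists y\,\bigl(x\leq y\land\Prf_V(\gn\theta\dto x,y)\land\forall z\leq y\,\neg\Prf_V(\gn\theta,z)\bigr).
\]

1: Suppose $p$ is a $V$-proof of $\theta$.
Then $V\vdash A'$, so $V\vdash\bigvee_{q<p}E(\overline q)$.
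If $q$ is a $V$-proof of $\theta\to\gamma$ for a $\Gamma$ sentence $\gamma$, then $\PA\vdash E(\overline q)\to\neg\gamma$, while $V\vdash\gamma$.
For any other $q$, we have $\PA\vdash\neg E(\overline q)$.
Hence $V$ refutes every $E(\overline q)$, contrary to its consistency.

2: By clause 1, any $V$-proof of $\theta\to\gamma$ witnesses that the $\Sigma_1$ sentence $C(\gn\gamma)$ is true.

3: In $\PA+\neg\gamma$, a witness for $C(\gn\gamma)$ is a witness for $A$, and $A$ implies $\theta$.

4: Suppose $S+\theta\vdash\gamma$.
Then $\theta\to\gamma$ is a $\Gamma$ theorem of $S$, hence of $V$.
Clauses 2 and 3 give $\PA+\neg\theta\vdash\gamma$.
So $S\vdash\gamma$.
\end{proof}

\section{Bennet's conditions for finite families}\label{Sigma}

We begin with the reduction, which holds for both choices of $\Gamma$.

\begin{thm}[{\cite[Theorem 4.1]{KOSV}}]\label{Red}
Let $T_0,\ldots,T_k$ be theories, where $k\geq1$.
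These conditions are equivalent:
\begin{enumerate}
\item $\bigcap_{i\leq k}\bigl(\Cons(\Gamma,T_i)\setminus\Th(T_i)\bigr)\neq\emptyset$;
\item $\bigl(\bigcap_{i\neq j}\Cons(\Gamma,T_i)\bigr)\setminus\Th(T_j)\neq\emptyset$ for each $j\leq k$.
\end{enumerate}
\end{thm}

\begin{proof}
Only $2\Rightarrow1$ needs an argument.
Let $\varphi_j$ witness condition 2 for $j$.
Lemma \ref{Basic} for the theory $T_j+\neg\varphi_j$ gives $\theta_j\in\Cons(\Gamma,T_j)$ with $T_j\nvdash\varphi_j\lor\theta_j$.
By Lemma \ref{Filter}, each $\varphi_j\lor\theta_j$ is $\Gamma$-conservative over all of $T_0,\ldots,T_k$, and hence so is $\bigwedge_{j\leq k}(\varphi_j\lor\theta_j)$.
No $T_j$ proves this conjunction.
\end{proof}

Next comes the characterization for $\Gamma=\Sigma_n$.

\begin{thm}[{\cite[Theorem 4.6]{KOSV}}]\label{Char}
Let $T_0,\ldots,T_k$ and $U$ be theories.
These conditions are equivalent:
\begin{enumerate}
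\item $\bigl(\bigcap_{i\leq k}\Cons(\Sigma_n,T_i)\bigr)\setminus\Th(U)\neq\emptyset$;
\item $\{0,\ldots,k\}$ is the disjoint union of sets $X$ and $Y$ with
\[
\bigcap_{i\in Y}\ThP(T_i)\nsubseteq\Th\biggl(U+\bigcup_{i\in X}\ThS(T_i)\biggr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
$1\Rightarrow2$: Let $\psi$ witness condition 1, and let $\tau$ be a $\Sigma_n$ sentence equivalent to $\neg\psi$.
Take a model $M$ of $U+\tau$.
Let $X:=\{i\leq k:M\models\ThS(T_i)\}$, and let $Y$ be its complement.

For $i\in Y$, choose $\sigma_i\in\ThS(T_i)$ false in $M$, and put $\pi_i:\equiv\neg(\tau\prec\sigma_i)$.
By Fact \ref{WC}, $\pi_i$ is false in $M$, and $T_i+\psi\vdash\sigma_i\preceq\tau$.
The conservativity of $\psi$ gives $T_i\vdash\sigma_i\preceq\tau$, so $T_i\vdash\pi_i$.
Thus the $\Pi_n$ sentence $\bigvee_{i\in Y}\pi_i$ (read as $0=1$ if $Y=\emptyset$) is provable in $T_i$ for all $i\in Y$.
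It is false in $M$, which is a model of $U+\bigcup_{i\in X}\ThS(T_i)$.

$2\Rightarrow1$: Let $\pi$ witness the non-inclusion.
Apply Lemma \ref{Basic} with $\Gamma=\Sigma_n$ to the theory $U+\neg\pi+\bigcup_{i\in X}\ThS(T_i)$.
We get a sentence $\theta$ such that $U\nvdash\pi\lor\theta$ and $\theta\in\Cons(\Sigma_n,T_i)$ for $i\in X$.
The $\Pi_n$ sentence $\pi\lor\theta$ is $\Sigma_n$-conservative over $T_i$ for $i\in X$ by Lemma \ref{Filter}.1, and for $i\in Y$ because $T_i$ proves it.
\end{proof}

Together, these two theorems give clause 1 of Theorem \ref{Main} for $k\geq1$.
For $k=0$ both sides of that equivalence are true, by Lemma \ref{Basic} and the consistency of $T_0$.

\section{$\Pi_n$-conservative sentences over finite families}\label{Pi}

The heart of clause 2 is the answer to Bennet's question.

\begin{thm}[{\cite[Theorem 5.1]{KOSV}}]\label{Two}
If $T$ and $U$ are theories, then $\Cons(\Pi_n,T)\setminus\Th(U)\neq\emptyset$.
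\end{thm}

\begin{proof}
Take $\theta$ and $C(x)$ from Lemma \ref{Basic} with $V=U$ and $\Gamma=\Pi_n$.
Since $U\nvdash\theta$, we may assume that $\theta\notin\Cons(\Pi_n,T)$.
Negating a $\Pi_n$ theorem of $T+\theta$ that $T$ does not prove, we get a $\Sigma_n$ sentence $\alpha$ such that $T+\alpha$ is consistent and proves $\neg\theta$.
Lemma \ref{Basic} with $V=T+\alpha$ then gives
\[
\sigma\in\Cons(\Pi_n,T)\setminus\Th(T+\alpha).
\]

Let $B(x)$ be $\alpha\land C(x)$, written in the form $\exists y\,\delta$ with $\delta\in\Pi_{n-1}$.
By Fact \ref{Std}.3, there is a $\Pi_n$ sentence $\pi$ with
\[
\PA\vdash\pi\leftrightarrow\neg\bigl(B(\gn\pi)\prec\sigma\bigr).
\]
Put $\beta:\equiv B(\gn\pi)$.
We show that the $\Sigma_n$ sentence $\sigma\preceq\beta$ is as required.

Since $T+\alpha\vdash\neg\theta$, Lemma \ref{Basic}.3 gives $T\vdash\beta\to\pi$.
Also $\PA\vdash\neg\beta\to\pi$ by Fact \ref{WC}.1.
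Hence $T$ proves $\pi$, that is, $\neg(\beta\prec\sigma)$.
By Fact \ref{WC}.3,
\begin{equation}\label{Key}
T\vdash\sigma\lor\beta\to(\sigma\preceq\beta).
\end{equation}
In particular $T+\sigma\vdash\sigma\preceq\beta$, so $\sigma\preceq\beta$ is $\Pi_n$-conservative over $T$ by Lemma \ref{Filter}.1.

Suppose that $U\vdash\sigma\preceq\beta$.
Then $U\vdash\pi$ by Fact \ref{WC}.2, and so $\PA\vdash C(\gn\pi)$ by Lemma \ref{Basic}.2.
Thus $T+\alpha\vdash\beta$.
By (\ref{Key}) and Fact \ref{WC}.1, $T+\alpha\vdash\sigma$, contrary to the choice of $\sigma$.
\end{proof}

The passage to finite families takes only a disjunction and a conjunction.

\begin{cor}[{\cite[Corollaries 5.2 and 5.3]{KOSV}}]\label{Many}
Let $T_0,\ldots,T_k$ and $U_0,\ldots,U_m$ be theories.
Some $\Sigma_n$ sentence is $\Pi_n$-conservative over every $T_i$ and provable in no $U_j$.
\end{cor}

\begin{proof}
Fix $j\leq m$.
For $i=0,\ldots,k$ in turn, use Theorem \ref{Two} to choose
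\[
\varphi_{ij}\in\Cons(\Pi_n,T_i)\setminus\Th\bigl(U_j+\{\neg\varphi_{lj}:l<i\}\bigr).
\]
Each choice ensures that the extension of $U_j$ used in the next one is consistent.
The last choice gives $U_j\nvdash\bigvee_{i\leq k}\varphi_{ij}$.
So no $U_j$ proves $\bigwedge_{j\leq m}\bigvee_{i\leq k}\varphi_{ij}$.
By Lemma \ref{Filter}, this sentence is $\Pi_n$-conservative over every $T_i$.
\end{proof}

Taking $m=k$ and $U_j=T_j$ gives clause 2 of Theorem \ref{Main}, whose proof is now complete.

\begin{rem}
Facts \ref{Std} and \ref{WC} hold with $\ISn$ in place of $\PA$ (see \cite[Chapters I and III]{HP}).
Our proofs therefore establish Theorem \ref{Main} for all consistent r.e.\ extensions of $\ISn$.
Ingredient (c) of Section \ref{Back} is false in this generality.
Indeed, let $U=\ISn+\neg\Con_{\ISn}$, where the consistency statement refers to a finite axiomatization of $\ISn$.
Then $U$ proves its own inconsistency under every $\Delta_1$ presentation of its axioms.
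\end{rem}

\section{A counterexample to effectivity}\label{Cex}

The proof of Theorem \ref{Two} has one non-effective step: deciding whether $\theta$ is conservative over $T$, and choosing $\alpha$ if it is not.
Problem 5.4 of \cite{KOSV} asks whether a suitable sentence can be computed from $T$ and $U$.
It cannot, even for a fixed $U$.
Hence no fixed point constructed uniformly from the two theories can replace the case distinction.
The proof combines the recursion theorem with a device of Misercque and Bennet (see the proof of \cite[Fact 2.18]{KOSV}).

\begin{prop}
Let $U=\PA+\neg\Con_\PA$.
No partial recursive function sends each r.e.\ index of a theory $T$ to an element of $\Cons(\Pi_n,T)\setminus\Th(U)$.
\end{prop}

\begin{proof}
Suppose $f$ does.
By the recursion theorem, there is an index $t$ that enumerates the axioms of $\PA$ and, if $f(t)$ converges to a sentence $\varphi$, also the axiom $\varphi\to\Con_\PA$.
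These axioms are true, so they form a theory $T$.
Hence $f(t)$ does converge to some $\varphi\in\Cons(\Pi_n,T)\setminus\Th(U)$.
From $T+\varphi\vdash\Con_\PA$ we get $T\vdash\Con_\PA$.
Since $\PA+\neg\varphi$ proves all axioms of $T$, it proves $\Con_\PA$ too.
Thus $U\vdash\varphi$, a contradiction.
\end{proof}

\end{document}
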